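\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\def\qedf{\hfill $\Box$\medskip}
\def\pf{\noindent{\bf Proof:} }
\def\eps{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title{\bf An Exact Multipartite Hajnal--Szemer\'edi Theorem\\ for Arbitrarily Many Vertex Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $q$-partite graph with $n$ vertices in each class, in which every vertex has at least $(1-1/q)n$ neighbors in each class other than its own. We show that $G$ has a $K_q$-factor or is Catlin's exceptional graph, provided that $\max\{q,n\}$ exceeds an absolute constant. No relation between $q$ and $n$ is assumed. This proves the conjecture of Fischer, K\"uhn and Osthus for all but finitely many pairs $(q,n)$, and Yuster's conjecture on factors of independent transversals for all large $q$.
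\end{abstract}

\section{Introduction}

Our graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, $deg(v,X)$ for the number of its neighbors in $X$, and $[n]=\{1,\ldots,n\}$. A $K_q$-factor is a family of disjoint $q$-cliques covering all vertices. The subject starts with the following result~\cite{HS}.

\begin{theorem}[Hajnal and Szemer\'edi]
If $q$ divides $n$, then every graph on $n$ vertices with minimum degree at least $\frac{q-1}{q}n$ has a $K_q$-factor.
\end{theorem}

A $q$-partite graph $G$ is {\it balanced} if its classes have the same size $n$. Its {\it proportional minimum degree} $\widetilde\delta(G)$ is the minimum of $deg(v,A)/n$ over all vertices $v$ and classes $A$ not containing $v$. Fischer~\cite{F} conjectured that $\widetilde\delta(G)\ge\frac{q-1}{q}$ forces a $K_q$-factor. A graph of Catlin~\cite{C} is a counterexample when $n$ is odd and divisible by $q$. Divide every class into $q$ equal sets numbered $1,\ldots,q$. Join two vertices of different classes unless their numbers are $1$ and $2$, or are equal and at least $3$. We denote this graph by $C(q,n)$. K\"uhn and Osthus~\cite{KO} proposed that there is no other counterexample.

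\begin{conjecture}\label{conj}
Let $G$ be a balanced $q$-partite graph on $qn$ vertices with $\widetilde\delta(G)\ge\frac{q-1}{q}$. Then $G$ has a $K_q$-factor, unless $n$ is odd, $q$ divides $n$ and $G\cong C(q,n)$.
\end{conjecture}

For large $n$ this was proved for $q=3$ in~\cite{MM} and for $q=4$ in~\cite{MSz}. For fixed $q$ and large $n$, Csaba and Mydlarz~\cite{CM} showed that $\widetilde\delta(G)\ge k_q/(k_q+1)$ suffices, where $k_q=q+O(\log q)$. The asymptotically sharp bound is due to Keevash and Mycroft~\cite{KM1} and to Lo and Markstr\"om~\cite{LM}. The exact result followed in~\cite{KM2}.

\begin{theorem}[Keevash and Mycroft]\label{KM}
For every $q\ge2$ there is an $n(q)$ such that Conjecture~\ref{conj} holds for $n\ge n(q)$.
\end{theorem}

When $n$ is not large in terms of $q$, only approximate results were known. Chakraborti and Tran~\cite{CT} found an almost spanning family of cliques if $\widetilde\delta(G)\ge1-(1-\eps)/q$ and $n\ge n_0(\eps)$. Zhang~\cite{Z2} obtained a $K_q$-factor under the same hypothesis, by proving a conjecture of Loh and Sudakov~\cite{LS}. Yuster~\cite{Y} considered the case where the missing edges between any two classes form a matching. Let $f(q)$ be the least integer such that all these graphs with $n\ge f(q)$ have a $K_q$-factor. He conjectured that $f(q)=2\lceil q/2\rceil$. The best previous bound is $f(q)\le q+O(q^{20/21})$, due to Zhang~\cite{Z1}.

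In this paper we prove the exact statement with a threshold that does not depend on $q$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that Conjecture~\ref{conj} holds whenever $\max\{q,n\}\ge n_0$.
\end{theorem}

The first part of the following corollary is the conjecture stated in~\cite{CM}, with a constant independent of $q$.

\begin{corollary}\label{cor}
(i) There is an absolute constant $K$ such that, for all $q\ge 2$ and $n$, a balanced $q$-partite graph on $qn$ vertices has a $K_q$-factor if every vertex has at least $\frac{q-1}{q}n+K$ neighbors in each other class.

(ii) $f(q)=2\lceil q/2\rceil$ for all $q\ge n_0$.
\end{corollary}

Conjecture~\ref{conj} remains open for finitely many pairs $(q,n)$. We use Theorem~\ref{KM} for bounded $q$, and we do not compute $n_0$.

Our main tools are a random coloring lemma and a completion lemma for Latin arrays, both proved in the second section. Several ingredients have a history. The division into sparse vertices and near-cliques, and the gain from repeated colors, come from the work of Molloy and Reed~\cite{MR}. Our random process is a form of the semi-random method. Related processes appear in~\cite{LS,CT,Z2}, and Zhang~\cite{Z2} also controls the growth of rescaled weights. Repeated halving goes back to Alon~\cite{A}. Switching $2\times2$ subsquares of a structured Latin square is used in~\cite{B,ACM}, and octahedral moves on an algebraic template in~\cite{Ke}. In Section~\ref{second} we use the absorbing method~\cite{RRS}, the greedy duality argument of~\cite{KM1,LM}, and the cup game bound of~\cite{DS}.

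\section{Main tools for the proof}

We pass to the graph $H$ whose edges are the nonadjacent pairs of $G$ with ends in different classes. The classes $V_1,\ldots,V_q$ are called {\it columns}. A partial coloring from $[n]$ is {\it valid} if it is proper and injective on every column. A $K_q$-factor of $G$ is the same as a valid coloring of all of $H$. Almost all of our work goes into the following statement.

\begin{theorem}\label{core}
Let $q$ be sufficiently large, $D\ge1$ and $n=qD$. Let $H$ have $q$ independent columns of size $n$, and let every vertex have at most $D$ neighbors in each column. Then $H$ has a valid coloring, unless $n$ is odd and $H$ is the graph of missing edges of $C(q,n)$.
\end{theorem}

Note that all degrees in $H$ are less than $n$.

\subsection{Probabilistic conventions}

A {\it parameter} is a constant multiple of $q^{-a}$, where $0<a<10^{-3}$ is an absolute constant. We write $\alpha\ll\beta$ if $\alpha\le\beta^C$ for a sufficiently large absolute constant $C$. Put $L=\log^2q$. Since $q$ is large, parameters absorb constants and powers of $L$. We omit inessential roundings. For a function $f$ we write $f(X)=\sum_{v\in X}f(v)$, and we identify sets with their indicator functions.

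An event holds {\it w.h.p.} if it fails with probability smaller than every fixed power of $1/q$. In some places $n$ is not bounded by a power of $q$ and we take a union bound over $n^{O(1)}$ events. Each of these will fail with probability $\exp(-n^{\Omega(1)})$.

We use the inequalities of Chernoff, Hoeffding, Azuma and McDiarmid, and the following standard facts (see~\cite{AS}).

\begin{lemma}\label{tail}
(i) Let $Z_1,Z_2,\ldots\in[0,1]$ be revealed one by one, and suppose that their conditional expectations always sum to at most $M$. Then $\Pr(\sum Z_i\ge2M+s)\le e^{-s}$.

(ii) (Local Lemma) Suppose each of finitely many events is determined by at most $C$ of a family of independent variables. If, for every variable, the probabilities of the events involving it sum to at most $1/(8C)$, then all the events can be avoided.
\end{lemma}

The {\it total probability} of something that may happen at several steps of a process is the sum of its conditional probabilities over these steps. A process with invariants is stopped as soon as one of them fails, and we show that w.h.p.\ it is not stopped.

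\subsection{Dense and sparse vertices}

\begin{definition}
A neighbor $u$ of $v$ is an {\rm $\eps$-friend} of $v$ if $|N(u)\cap N(v)|\ge(1-\eps)n$. The vertex $v$ is {\rm $\eps$-dense} if it has at least $(1-\eps)n$ $\eps$-friends, and {\rm $\eps$-sparse} otherwise.
\end{definition}

A sparse vertex stays sparse if we decrease $\eps$ or delete edges.

\begin{lemma}\label{rows}
Let $3\eps\le\lambda$ be parameters. There are disjoint sets $K_1,\ldots,K_m$ in $H$, called {\rm rows}, which contain all $\eps$-dense vertices. Every row $K$ has a {\rm core} $F\subset K$ with the following properties.
\begin{itemize}
\item[(i)] $(1-\eps)n\le|F|\le n$, and each vertex of $F$ has at least $(1-2\eps)n$ neighbors in $F$.
\item[(ii)] $K=\{v:deg(v,F)\ge(1-\lambda)n\}$, $|K\setminus F|\le3\eps n$, and all vertices of $K$ are $2\lambda$-dense.
\item[(iii)] Every {\rm cell} $K\cap V_j$ has at most $(1+2\lambda)D$ vertices. Its {\rm excess} $e(K,j)=\max\{|K\cap V_j|-D,0\}$ satisfies $\sum_je(K,j)\le10\eps n$.
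\end{itemize}
\end{lemma}

\pf The set of $\eps$-friends of an $\eps$-dense vertex satisfies (i). Take a maximal family of disjoint such sets as the cores, and define the rows by (ii). They are disjoint. Any $\eps$-dense vertex has a friend in some core, hence at least $(1-3\eps)n$ neighbors in it.

At most $2\eps n^2$ edges leave $F$, so $|K\setminus F|\le3\eps n$. A vertex of $K$ has at least $(1-\lambda-2\eps)n$ common neighbors with each of its neighbors in $F$, so it is $2\lambda$-dense. At most $Dn$ edges join $F$ to a column, which bounds the cells. Finally, a vertex of $F$ has at most $5\eps n$ nonneighbors in $K$, and at least $e(K,j)$ in each cell $K\cap V_j$ other than its own. Applying this to two vertices in different columns gives (iii). \qedf

Given $\eps\ll\gamma\ll\lambda$, a vertex outside $K$ is {\it heavy} for $K$ if it has at least $\gamma n$ neighbors in $F$. At most $2\eps n/\gamma$ vertices are heavy for $K$, and at most $D/\gamma$ of them lie in one column. A vertex is heavy for at most $1/\gamma$ rows.

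We will remove the excess by giving some nonadjacent vertices the same color.

\begin{lemma}\label{pairs}
Given at most $\lambda q$ forbidden columns, there are disjoint {\rm pairs} $(u,w)$ of nonadjacent vertices, lying in the same row and in different columns, with the following properties. Exactly $e(K,j)$ pairs have their first vertex in $K\cap V_j$, and no second vertex is in a forbidden column. Every column and every neighborhood contains $O(\lambda)n$ vertices of pairs. If there are at most $\delta qn$ pairs for a parameter $\delta$, then every column contains $O(\delta)n$ second vertices.
\end{lemma}

\pf Consider a cell with excess $e>0$. From each core vertex of its row, outside this cell and the forbidden columns, draw arcs to $e$ nonneighbors in the cell. There are at least $0.9en$ arcs, and the in-degrees are at most $2\lambda n$. Let $W$ be a random half of $V(H)$. By McDiarmid's inequality we may assume that, for every such cell, at least $en/5$ arcs go from $W$ to its complement.

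For each cell, choose $e$ times a uniformly random arc of this kind which avoids the earlier pairs. Let $u$ be its head and $w$ its tail. The earlier pairs destroy at most $(2\lambda+10\eps)en$ arcs, so at least $en/10$ remain. A vertex thus becomes a first vertex with total probability at most $20\lambda$, and a second vertex with probability at most $10/n$ at each step in its row. Lemma~\ref{tail}(i) gives the bounds. \qedf

\subsection{The Random Coloring Lemma}

In this subsection we consider any graph whose vertex set $V$ is divided into $r$ independent {\it blocks} $V_1,\ldots,V_r$ of size $n$, where $r\le n\le q^{20}$. The blocks play the role of columns. Let $x$ and $\beta$ be parameters with $1/r\ll x\ll\beta$. We assume the following.
\begin{itemize}
\item Every vertex has at most $d=(1+x^2)n/r$ neighbors in each block.
\item Every block $V_j$ contains a {\it buffer} $B_j$ of $\beta n$ vertices, all $\beta$-sparse.
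\item We are given $q^{O(1)}$ {\it tests}, including the blocks and the neighborhoods. A test is a function $f:V\to[0,1]$ with $f(V)\le2n$ which is either supported on one block or {\it spread}, meaning that $f(V_j)\le d/x$ for all $j$.
\item We are given a symmetric relation of being {\it mates}, possibly empty. The set $M(v)$ of mates of $v$ is spread and has size at most $\mu_0n$, for a parameter $\mu_0$ with $x\ll\mu_0$.
\end{itemize}

In a partial coloring, a color is {\it free} for $v$ if no neighbor of $v$ has it. It is {\it soft} in $V_j$ if it is used in $B_j$. We consider two kinds of {\it admissible} sets $A$, and define when a color $c$ {\it suits} them.
\begin{itemize}
\item $A$ is a subset of a buffer. Then $c$ suits $A$ if it is free for at least $\beta^3|A|-xn$ vertices of $A$.
\item $A$ has at most $2d$ vertices in each block. Then $c$ suits $A$ if at least $\beta|A|-6xn$ vertices of $A$ lie in blocks where $c$ is soft.
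\end{itemize}

\begin{lemma}[Random Coloring Lemma]\label{random}
There is a valid partial coloring with classes $I_1,\ldots,I_n$ and the following properties.
\begin{itemize}
\item[(P1)] Every test gives the uncolored vertices weight at most $3xn$. For $X=V$ and for each of $q^{O(1)}$ given sets $X$, we have $\bigl||I_c\cap X|-|X|/n\bigr|\le2xr$ for all $c$.
\item[(P2)] $f(I_c)\le L$ for all $c$ and all spread tests $f$.
\item[(P3)] Any two blocks have at least $\beta^2n/2$ common soft colors. If $v$ is $\sigma$-sparse for a parameter $\sigma$ with $x\ll\sigma$, then at least $\beta\sigma^3n$ colors are free for $v$ and soft in its block.
\item[(P4)] All colors suit the buffers and each of $q^{O(1)}$ given admissible sets. All but $xn$ colors suit any subset of a buffer, and any member of a given family of at most $8^n$ admissible sets.
\item[(P5)] There is a set of {\rm marked} vertices which contains one of any two mates with the same color. It has weight at most $\sqrt{\mu_0}\,n$ in every test, and at most $\sqrt{\mu_0}\,r$ vertices in every class.
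\end{itemize}
\end{lemma}

\pf Put $\zeta=r^{-1/4}$. Add to the tests the buffers, the sets $M(v)$ and $N(v)\setminus N(u)$, and the intersections of the sets $X$ with the blocks. For each $v$ add also the function that sends $u\in N(v)$ to $|N(v)\setminus N(u)|/(2n)$.

We build the classes one by one. Just before building $I_c$, let $U$ be the set of uncolored vertices and $t=n-(1-x)(c-1)\ge xn$. We maintain
\begin{equation}\label{inv}
|f(U)/t-f(V)/n|\le\zeta\qquad\mbox{for every test $f$.}
\end{equation}

\head{Building one class} Independently for each block, choose a uniform time in $[0,1]$, and {\it open} either its buffer, with probability $\beta$, or the rest of the block. A vertex of $U$ in an open part gets the weight $w_0=(1-x)/(\beta t)$ or $(1-x)/((1-\beta)t)$, respectively. All other vertices get weight $0$. Thus $w_0$ has mean $(1-x)/t$ on $U$, and $w_0(V_j)\le1-x/2$ by~(\ref{inv}).

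Cut $[0,1]$ into $\tau=\lceil x^{-3}\rceil$ equal windows. By Hoeffding's inequality and~(\ref{inv}), w.h.p.\ the following holds for every spread test $f$, when $J$ is a window or $J=[0,1]$:
\begin{equation}\label{win}
\sum_{u\,:\,{\rm time\ in\ }J}f(u)w_0(u)=(1-x)|J|f(V)/n\pm2\zeta .
\end{equation}

Fix such an outcome. Visit the blocks in order of time, keeping a vector $w$ which starts at $w_0$. At the block $V_j$ pick at most one vertex, each $v$ with probability $w(v)$, and replace $w$ on $V_j$ by the indicator of the pick. For $u$ in a later block let $h(u)=w(N(u)\cap V_j)$, computed before the pick. Set $w(u)=0$ if a neighbor of $u$ was picked, and divide $w(u)$ by $1-h(u)$ otherwise. Each $w(u)$ is a martingale, and the final $w$ is the indicator of an independent set $I_c$. We stop if $w(V_j)>1$ when $V_j$ is reached, or if a spread test gives the picks weight more than $L$.

Let $Y_\ell=(1-(1-x/4)\ell/\tau)^{-1}\le4/x$. We claim that $w\le Y_\ell w_0$ on the unvisited blocks during window $\ell$. While this holds we have $h(u)\le x^{-O(1)}/r$, and by~(\ref{win}) the values $h(u)$ in this window sum to at most $(1-x/2)Y_\ell/\tau$. So in this window $w(u)$ grows by a factor of at most
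$$\exp\bigl((1-x/3)Y_\ell/\tau\bigr)\le1+(1-x/4)Y_\ell/\tau=Y_\ell/Y_{\ell-1},$$
and the claim follows by induction. It has three consequences.
\begin{itemize}
\item[(a)] For a spread test $f$, the conditional expectations of the $f$-values of the picks sum to at most $O(\log q)f(V)/n+x$. This uses~(\ref{win}) and $\sum_\ell Y_\ell/\tau=O(\log q)$.
\item[(b)] A step changes $w$ by at most $x^{-O(1)}$ in the $\ell_1$-norm, since the unvisited part of any neighborhood has weight $O(1/x)$.
\item[(c)] A step changes the weight of a later block by at most $x^{-O(1)}/r$.
\end{itemize}
By (a), (c) and Azuma's inequality, w.h.p.\ we do not stop. This gives (P2).

Up to a negligible error, $f(I_c)$ has conditional mean $(1-x)f(U)/t$. Hence $f(U)/t$ is, up to a negligible error, a martingale in $c$ with increments $O(L/(xn))$, and w.h.p.\ (\ref{inv}) is maintained. At the end $t=xn$, which gives the first part of (P1). By~(\ref{inv}), $w_0(X)$ has mean $(1-x)|X|/n\pm\zeta r$. Hoeffding's inequality, followed by (b) and Azuma's inequality, gives the second part.

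\head{Free colors} Let $Z_v=\sum w(u)w(u')$, summed over the ordered pairs of nonadjacent $u,u'\in N(v)$ in different blocks. Put
$$\Phi_v=1-w(N(v))+Z_v/L.$$
If $p\le L$ neighbors of $v$ are picked, then at the end $\Phi_v=1-p+p(p-1)/L$. This is $1$ if $c$ is free for $v$, and at most $0$ otherwise.

Let $v$ be $\sigma$-sparse. If its degree is at most $(1-\sigma/2)n$, then initially $\Phi_v\ge\sigma/3$. Otherwise $v$ has at least $\sigma n/2$ neighbors $u$ with $|N(v)\setminus N(u)|\ge\sigma n/2$. Then~(\ref{win}) gives $Z_v\ge\sigma^2/5$ and $w_0(N(v))\le1$. In both cases initially $\Phi_v\ge3\sigma^3$.

If $u$ and $u'$ both lie in later blocks, a step multiplies the expectation of $w(u)w(u')$ by at least $1-2h(u)h(u')$. In all other cases this expectation does not decrease. So a step lowers the expectation of $\Phi_v$ by at most $x^{-O(1)}/r^2$. Consequently $c$ is free for $v$ with probability at least $2\sigma^3$, for every outcome satisfying~(\ref{win}).

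By Azuma's inequality over the colors, at least $1.5\beta\sigma^3n$ colors are free for $v$ and open the buffer of its block. Any two buffers are both opened by at least $\beta^2n-xn$ colors. By (P1), all but $4xn$ of the colors that open a given buffer are soft in its block. This proves (P3).

Let $A$ be a subset of a buffer. A vertex has at most $d$ neighbors in $A$, so by (b) a step changes $\sum_{v\in A}\Phi_v$ by at most $x^{-O(1)}n/r$. Thus, given the earlier classes, the probability that we do not stop and $c$ fails to suit $A$ is at most $\exp(-x^{O(1)}r)$. The same holds for sets of the second kind. Here we apply Hoeffding's inequality to the open parts, and use that $I_c$ misses at most $2xr$ blocks. This gives the first part of (P4). The probability that $xn$ colors fail to suit $A$ is at most $2^n\exp(-x^{O(1)}rn)$, and a union bound gives the second part.

\head{Mates} Mark a pick if one of its mates is picked later for the same class. By (a), a pick is marked with conditional probability at most $O(\mu_0\log q)$. Azuma's inequality over the colors gives the bound for the tests. Again by (a), w.h.p.\ each class has $O(\mu_0\log q)r$ picks with an earlier mate. Each of them causes at most $L$ marks by (P2). This proves (P5). \qedf

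We will modify this coloring. The words ``soft'' and ``suits'' always refer to the original coloring. A vertex is {\it touched} if it was uncolored originally or has been changed since. A soft color is {\it still soft} in $V_j$ if its original holder in $B_j$ is untouched. A valid partial coloring is {\it $\mu$-close} if the touched vertices have weight at most $\mu n$ in each given test, and every color has been gained or lost by at most $\mu r$ vertices. The original coloring is $3x$-close.

\begin{lemma}\label{repair}
Suppose that the current coloring is $\mu$-close, where $\mu\ge3x$.

(a) Let $\mu\ll\sigma\le\beta$. Let $Y$ be a set of uncolored $\sigma$-sparse vertices outside the buffers, each with at most $\mu n$ mates. We can color $Y$, uncoloring only buffer vertices, so that no vertex of $Y$ has the color of a mate and the result is $\sqrt\mu$-close. The vertices gaining any one color have weight at most $L$ in each given test.

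(b) If $\mu\ll\beta$ and all uncolored vertices lie in buffers, then $V$ has a valid coloring. The vertices gaining any one color have weight at most $L$ in each given test $f$ with $f(V_j)\le2d$ for all $j$.
\end{lemma}

\pf In both parts we treat one vertex at a time and maintain $\sqrt\mu$-closeness. There are at most $\mu n$ steps in each block.

(a) By (P3), at least $\beta\sigma^3n/2$ colors are currently free for $v\in Y$, still soft in its block, and not used on its mates. Give $v$ a random one, and uncolor its holder in the buffer. Put $C=2/(\beta\sigma^3)$. A vertex is uncolored with total probability at most $C\mu$. A color is chosen with total probability at most $C\mu r$, and gains expected $f$-weight at most $Cf(Y)/n\le C\mu$. Apply Lemma~\ref{tail}(i).

(b) Let $v\in B_j$ be uncolored and let $c$ be absent from $V_j$. Let $A$ be the set of untouched vertices of $B_j$ whose color is currently free for $v$. By (P3), $|A|\ge\beta^4n/2$.

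The vertices that gained a given color have at most $\sqrt\mu\,rd$ neighbors in $V_j$. So by (P4) there are at least $\beta^4n/2$ untouched $z'\in B_j$ such that $c$ is currently free for $z'$ and the color of $z'$ suits $A$. Choose one at random. Then the color of $z'$ is currently free for at least $\beta^7n/4$ vertices $z\in A\setminus\{z'\}$, and we choose one at random. Give $v$ the color of $z$, give $z$ the color of $z'$, and give $z'$ the color $c$.

Each color plays the role of $c$ in at most $2\mu r$ blocks. With $C=\beta^{-O(1)}$, a vertex is therefore touched with total probability at most $C\mu$, and a color is involved in at most $C\mu r$ steps in expectation. The expected $f$-weight that a color gains through each of the roles $v,z,z'$ is at most $C\mu$. For $z'$ this uses $f(V_j)\le2d$. Apply Lemma~\ref{tail}(i) again. \qedf

\subsection{The Latin Completion Lemma}

Consider an array whose cells contain disjoint sets of vertices. Its rows and columns are called {\it lines}. Every line {\it needs} some of the colors in $[n]$, and at every vertex some colors are {\it forbidden}.

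\begin{lemma}[Latin Completion Lemma]\label{latin}
Let $\eta$ be a parameter and $n=qD$. Suppose that the numbers of rows and of columns are both $(1\pm\eta)q$. Let $E$ be a graph on the vertices with maximum degree at most $\eta n$ and with no edge inside a line. Assume the following.
\begin{itemize}
\item[(L1)] Every line needs as many colors as it has vertices. Every color is needed by equally many rows and columns.
\item[(L2)] In every line, the sum of $\bigl||A|-D\bigr|$ over its cells $A$ is at most $\eta n$. Every line needs all but $\eta n$ colors, and every color is needed by all but $\eta q$ rows and all but $\eta q$ columns.
\item[(L3)] At most $\eta n$ colors are forbidden at any vertex. A color needed by a line is forbidden at no more than $\eta n$ of its vertices.
\end{itemize}
Then $E$ has a proper coloring without forbidden colors in which every line contains each color it needs exactly once.
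\end{lemma}

\pf {\bf Reduction to $D=1$.} Let $D\ge2$, and write $D=D_1+D_2$ with $|D_1-D_2|\le1$. Split the colors randomly into halves of sizes $qD_1$ and $qD_2$. In each cell $A$, give $\min\{|A|,D\}$ vertices random distinct labels from $[D]$, and put those with label at most $D_1$ into the first half. Put each unlabeled vertex into the first half with probability $D_1/D$. W.h.p.\ all the quantities bounded by $\eta n$ split proportionally up to $O(n^{2/3})$, and (L1) fails by $O(n^{2/3})$ in each line.

Correct each row by moving the required number of random vertices between the halves. W.h.p.\ the errors in the columns are still $O(n^{2/3})$, and they now sum to zero. Cancel a surplus in column $j$ against a shortage in column $j'$ as follows. Exchange a random pair of unmoved labeled vertices that lie in a common row, in these two columns and in the appropriate halves. By (L2) there are $\Omega(qD^2)$ such pairs. Every vertex is moved with total probability $O(n^{-1/3})$. So w.h.p.\ both halves satisfy the hypotheses with $\eta+O(n^{-1/3})$ in place of $\eta$. Iterating, we may assume that $D=1$, at the price of doubling $\eta$.

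\head{The template} Add absent rows, columns and colors so that there are $s$ of each, where $s=(1+O(\eta))q$ is even. Label each of the three sets by the dihedral group of order $s$, the rows and the columns at random. Designate one vertex in each nonempty cell.

Form a tripartite multigraph whose {\it nodes} are the rows, columns and colors. Each vertex is an edge between its row and its column, and each line is joined to the colors it needs. We seek a decomposition into triangles that gives a proper coloring without forbidden colors.

The {\it template triangles} are the triples $(x,y,xy)$ of a row, a column and a color. They use the designated vertices. We {\it keep} such a triangle if its three edges are present, its color is not forbidden at its vertex, and no $E$-neighbor of its vertex has the same template color. We claim that w.h.p.:
\begin{itemize}
\item[(T1)] every node that is not absent lies in $O(\eta)s$ template triangles that are not kept;
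\item[(T2)] for every line and color $z$, at most $\sqrt\eta\,s$ vertices of the line have an $E$-neighbor with template color $z$.
\end{itemize}
Fix the row labels and divide the columns into four quarters. Expose the labels of two quarters one by one, so that each label is uniform among at least $s/2$ values. A bounded number of such exposures covers every ordered pair of columns.

In a given row, (L2) excludes $O(\eta)s$ triangles outright. Each other triangle fails, possibly because of an earlier column, with conditional probability $O(\eta)$. For a given color the same reasoning applies, because its earlier vertices have at most $\eta ns$ neighbors in all. Lemma~\ref{tail}(i) gives (T1) for rows and colors, and columns are symmetric. For (T2), the numbers $deg_E(u,\Lambda)/(\eta n)\le1$, where $\Lambda$ is the line and $u$ runs over the vertices of color $z$, have conditional expectations summing to $O(1)$. So their sum is $O(L)$.

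\head{The leftover} The edges outside the kept triangles form a {\it leftover} with degrees $O(\eta)s$. By (L1) it decomposes into closed trails $b_1b_2\ldots b_{3\ell}$ which visit rows, columns and colors cyclically. We fill each trail by formal black and white faces.

Let $a_i$ be a new variable node of the same kind as $b_{i+2}$. Declare $b_ib_{i+1}a_i$ black and $a_{i-1}b_ia_i$ white. This leaves the polygon $a_1\ldots a_{3\ell}$. As long as the polygon is not a triangle, take a path $p_1\ldots p_5$ in it. Declare $p_1p_2p_3$ and $p_3p_4p_5$ black and $p_1p_3p_5$ white, and replace the path by the edge $p_1p_5$. We use this edge as the second edge of the next path, so every variable lies in $O(1)$ faces. The last triangle is black.

Each leftover edge lies in one black face. Every other edge lies in one black and one white face. A white face has at most one node that is not a variable.

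Let the $a_i$ be independent uniform rotations. For each white face $(x,y,z)$ introduce independent variables $x',y',z'$. Each is uniform on the rotations or on the reflections, chosen so that $(x',y,z)$, $(x,y',z)$ and $(x,y,z')$ each contain an odd number of reflections. Then so does $(x',y',z')$. Call these four triples {\it odd}. They have the same twelve edges as
$$(x,y,z),\quad(x,y',z'),\quad(x',y,z'),\quad(x',y',z).$$
Declare the last three black, and replace the white face by the four odd triples.

Now let $(x,y,z)$ be any odd triple. Put $\tilde x=zy^{-1}$, $\tilde y=x^{-1}z$ and $\tilde z=xy$. Since $x^{-1}zy^{-1}$ is a reflection, it has order two, and so $\tilde x\tilde y=\tilde z$. The four template triangles
\begin{equation}\label{old}
(x,y,\tilde z),\quad(x,\tilde y,z),\quad(\tilde x,y,z),\quad(\tilde x,\tilde y,\tilde z)
\end{equation}
have the same edges as $(x,y,z)$ together with
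\begin{equation}\label{new}
(\tilde x,\tilde y,z),\quad(\tilde x,y,\tilde z),\quad(x,\tilde y,\tilde z).
\end{equation}
We {\it remove} all the triangles~(\ref{old}). We add, as {\it new} triangles, all the triangles~(\ref{new}) and all the black faces. This gives the required decomposition if none of the following occurs.
\begin{itemize}
\item[(B1)] A removed triangle was not kept.
\item[(B2)] Two removed triangles coincide.
\item[(B3)] The edges of a new triangle are present, but its color is forbidden at its vertex or is the template color of an $E$-neighbor.
\item[(B4)] Two new triangles have the same color and $E$-adjacent vertices.
\end{itemize}

\head{Choosing the variables} Each of these events involves $O(1)$ variables. By Lemma~\ref{tail}(ii) it suffices to show that the events involving one variable have total probability $O(\sqrt\eta)$. A variable affects $O(1)$ triangles and takes $s/2$ values. A line or color of such a triangle is absent with probability $O(\eta)$.

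Every odd triple has at least two variable nodes. So for each removed triangle, some variable moves it injectively while fixing one of its nodes. By (T1), (B1) has probability $O(\eta)$. For each new triangle, some variable moves one node injectively while fixing the other two. By (L3) and (T2), (B3) has probability $O(\sqrt\eta)$.

There are $O(\eta s^2)$ faces, and each node is a fixed node of $O(\eta s)$ of them. Therefore the expected number of odd triples equal to a given triple is $O(\eta/s)$. A given template triangle can be removed by $O(s)$ triples, so it is removed $O(\eta)$ times in expectation. Each triangle in~(\ref{new}) determines its odd triple, and each leftover edge lies in one black face. Hence a given vertex receives a given color $O(1/s)$ times in expectation. For a fixed triangle, the events (B2) and (B4) with triangles on disjoint sets of variables thus have total probability $O(\eta)$.

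It remains to consider $O(1)$ pairs of triangles that share variables. The four triangles~(\ref{old}) of one triple are distinct, so for (B2) we compare different triples. The first three triangles in~(\ref{old}) are the template triangles through the three edges of the triple. The fourth depends injectively on each of $x,y,z$, and of two odd triples each has a variable that the other lacks. So some variable moves one of our two triangles injectively and fixes the other, with one exception. The exception is the pair of triangles through $b_ia_i$ and $b_{i+1}a_i$, and these coincide for at most one value of $a_i$. In all cases (B2) has probability $O(1/s)$.

For (B4), note that distinct black faces and odd triples have distinct sets of variables. So for two new triangles of different origin, some variable fixes one and moves the color or the vertex of the other injectively. The probability is $O(\eta)$. Within~(\ref{new}), the first triangle shares a line with each of the others. For the last two, $x$ or $y$ is a variable, and it moves one vertex while fixing the other. \qedf

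\section{The first case: many sparse vertices}

We now begin the proof of Theorem~\ref{core}. Choose parameters
$$1/q\ll x_1\ll\eps_1\ll\gamma_1\ll\lambda_1\ll\beta\ll\delta\ll x_2\ll\eps_2\ll\gamma_2\ll\lambda_2 .$$
This section uses those with index $1$, and the next section those with index $2$. We omit the indices.

Assume here that at least $\delta qn$ vertices of $H$ are $\delta$-sparse. We color almost everything at random, complete the rows at the expense of the buffers, and repair the buffers last.

\head{Preparation} Apply Lemma~\ref{rows} with $2\beta$ and $6\beta$. The rows contain no $\delta$-sparse vertex, so there are at most $(1-\delta)q/(1-2\beta)$ of them. By the bound on the cells, every column contains at least $\delta n/2$ vertices that are $2\beta$-sparse. The buffers will be chosen among these.

Now discard these rows, and apply Lemmas~\ref{rows} and~\ref{pairs} with $\eps$ and $\lambda$. The new rows contain no $2\beta$-sparse vertex. Every row has at most $n$ vertices if a pair counts as one. A vertex outside the rows is $\eps$-sparse. If it is heavy for a row, then it is $(\gamma/2)$-sparse, because its neighbors in that core are not its $(\gamma/2)$-friends.

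Two vertices are mates if they are heavy for the same row, or are nonadjacent vertices of the same core. We can take $\mu_0=\sqrt\eps$. For a row $K$ with core $F$, let $g_K(u)=deg(u,F)/(\gamma n)$ if $u\notin K$ is not heavy for $K$, and $g_K(u)=0$ otherwise. This is a spread test with $g_K(V)\le2\eps n/\gamma$.

\head{Reducing $n$} Suppose $n>q^{20}$. Split the vertices at random into two halves, keeping the pairs together. We want columns of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Move $O(n^{2/3})$ unpaired vertices in each row so that, counting pairs once, no row is larger than the required size in either half. Then correct the columns by moving $2\beta$-sparse vertices.

Apart from these two exact conditions, all that we use about $H$ below are bounds on the weights of $n^{O(1)}$ functions $V\to[0,1]$. These include the neighborhoods in each column, the sets of friends and of common neighbors, and the functions $g_K$. In each half, such a weight divided by the column size changes by $O(q^2n^{-1/3})$. We repeat until $n\le q^{20}$, and color each piece with its own colors.

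We may thus assume $n\le q^{20}$, with an additive error of at most $q^{-4}n$ in all bounds. We keep the names (core, heavy, mate) and the functions $g_K$, and we halve the sparsity parameters.

Apply Lemma~\ref{random} with the columns as blocks and with the rows and the $g_K$ among the tests. The given sets $X$ are the union of the cores and the union of the pairs. The given admissible sets are the cores $F$ and the sets $F\setminus N(u)$, and the given family consists of all subsets of rows.

\head{The vertices outside the rows} Use Lemma~\ref{repair}(a) with $\sigma=\eps/2$ to color all uncolored vertices outside the rows and buffers that are heavy for no row. They have no mates. Next uncolor the marked vertices. Every uncolored vertex outside the rows and buffers is now heavy for some row, and we color these by Lemma~\ref{repair}(a) with $\sigma=\gamma/4$.

The result is $\mu$-close for $\mu=\eps^{1/10}$. No two mates have the same color, and each $g_K$ gives every color class weight at most $3L$.

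\head{The rows} Uncolor the pairs, and regard each pair as one vertex lying in two columns. The coloring is $O(\lambda)$-close. Each row has at most $2\mu n$ touched vertices, and each color has been gained or lost by at most $2\mu q$ vertices. The untouched vertices of a core have distinct colors, so by (P1) each color is absent from at most $3\mu q$ rows.

We color the uncolored vertices of the rows one at a time, with these invariants.
\begin{itemize}
\item The coloring is $\sqrt\lambda$-close, and no two mates have the same color.
\item Each row has at most $\sqrt\mu\,n$ touched vertices, and each color has been gained or lost by at most $\sqrt\mu\,q$ vertices.
\item Each $g_K$ gives every color class weight at most $4L$.
\end{itemize}
Call a core vertex {\it plain} if it is untouched and its color appears nowhere else in its row. All but $O(\sqrt\mu)n$ vertices of a core are plain.

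Let $v\in K$ be uncolored. Since $K$ has at most $n$ vertices, some color $a$ is absent from it. Let $A$ be the set of plain vertices of $F$ whose color is still soft in the column or columns of $v$, and is used neither on a mate of $v$ nor on a neighbor of $v$ outside $K$. By (P3), $|A|\ge\beta^2n/4$.

At most one vertex $u$ of color $a$ is heavy for $K$, and then $|F\setminus N(u)|\ge\lambda n/2$. The other vertices of color $a$ have $O(\gamma L)n$ neighbors in $F$. By (P4) and the invariants, there are at least $\beta\lambda n/4$ plain $z'\in F$ such that
\begin{itemize}
\item $a$ is free for $z'$ and still soft in its column;
\item the color of $z'$ suits $A$ and is not used on a vertex heavy for $K$.
\end{itemize}
Choose one at random, and let $b$ be its color. There are at least $\beta^3n/8$ vertices $z\in A\setminus\{z'\}$ such that $b$ is still soft in the column of $z$ and is not used on a neighbor of $z$ outside $K$. Choose one at random.

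Give $v$ the color of $z$, give $z$ the color $b$, and give $z'$ the color $a$. Uncolor the three or four buffer vertices that held these colors in these columns. The coloring stays valid. No two mates get the same color, since core vertices are heavy for no row.

There are at most $2\mu n$ steps in each row, $O(\lambda)n$ steps with $v$ in a given column, and $3\mu q$ steps with a given $a$. Put $C=(\beta\lambda)^{-4}$. We obtain the following bounds.
\begin{itemize}
\item A core vertex is chosen with total probability $O(C\mu)$.
\item A buffer vertex is uncolored with total probability $O(C\mu+\lambda/\beta^3)$. The second term comes from the columns of $v$.
\item A color is involved in $O(C\mu)q$ steps in expectation.
\item A given vertex receives a given color with total probability $O(C/n)$. So each color gains expected $g_K$-weight $O(C\eps/\gamma)\le1$.
\end{itemize}
By Lemma~\ref{tail}(i), w.h.p.\ the invariants hold throughout.

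Only buffer vertices are now uncolored, and $\sqrt\lambda\ll\beta$. Lemma~\ref{repair}(b) completes the coloring. \qedf

\section{The second case -- Finishing the proof of Theorem~\ref{main}}\label{second}

Assume now that fewer than $\delta qn$ vertices are $\delta$-sparse. Almost all vertices then lie in rows. We first color the other vertices, with nearly equal color classes, and then apply Lemma~\ref{latin}. Put $\nu=\delta^{1/3}$.

\subsection{Items and fillers}

Apply Lemma~\ref{rows} with $\eps$ and $\lambda$. Fewer than $\delta qn$ vertices lie outside the rows.

The total excess of the cells is $O(\delta)qn$. Indeed, at most $2\delta q$ rows contain no $\delta$-dense vertex. If a row $K$ contains one, let $F'$ be its set of $\delta$-friends. Every vertex of $K$ has at least $n/2$ neighbors in $F'$, so $|K\setminus F'|\le4\delta n$. The proof of Lemma~\ref{rows}(iii) then shows that $K$ has excess at most $12\delta n$.

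Call a column {\it bad} if its total excess plus the number of its vertices outside the rows exceeds $\nu n/2$. There are at most $\nu q$ bad columns. Choose the pairs by Lemma~\ref{pairs}, with the bad columns forbidden.

The {\it members} of a row are its vertices other than the first vertices of pairs. A cell with $i$ members has $i\le D$, and we give it $D-i$ {\it slots}. A row has at most $11\eps n$ slots. From now on we delete the vertices of the pairs from the cores, which keep at least $(1-21\eps)n$ vertices.

An {\it object} is a pair or a vertex outside the rows. A pair belongs to the column of its first vertex. Counting vertices, we get in every column
\begin{equation}\label{count}
\#\mbox{objects}=(q-m)D+\#\mbox{slots}.
\end{equation}
There are $O(\delta)qn$ objects, so $q-O(\delta)q\le m\le q/(1-\eps)$.

The {\it items} are the following objects. In a column that is not bad we take all objects. In a bad column we take any $\max\{q-m,0\}D$ objects, and also all single vertices having at least $n/100$ neighbors inside objects. There are $O(\delta)n$ of the latter in a column, since each vertex has at most $D$ neighbors there. So every column meets at most $\nu n$ items, and there are at least $(q-m)n$ items. The remaining objects are {\it fillers}. By~(\ref{count}) we can give each filler its own slot in its column.

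Define a graph $\Gamma$ on the items. Two items are adjacent if they contain $H$-adjacent vertices, meet the same column, are pairs from the same row, or are heavy for the same row. Here an item is heavy for a row other than its own if it sends at least $\gamma n$ edges to the core.

Let $b(v)$ be the number of edges from the item $v$ to the cores of rows other than its own. The last rule gives $v$ at most $2\eps b(v)/\gamma^2\le b(v)/2$ neighbors. Hence
\begin{equation}\label{deg}
deg_\Gamma(v)+1+b(v)/2\le(1+\nu)n ,
\end{equation}
and pairs have degree $O(\lambda)n$.

Every item is $(\eps/3)$-sparse in $\Gamma$. Suppose $v$ is not. By~(\ref{deg}), $v$ and its friends are single vertices that are heavy for no row. Each friend shares at least $(1-2\eps/3-\nu)n$ neighbors with $v$ among these friends. Discarding the vertices in the two columns involved shows that $v$ is $\eps$-dense in $H$, a contradiction.

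\subsection{Settling a color class}

We must not let a color class dominate a row that still needs this color. A {\it class} is an independent set with at most one vertex in each column, together with a set of {\it closed} rows. These include all rows that it meets, and the other rows are {\it open}. The {\it load} of an open row is the number of edges from the class to its core. A class is {\it safe} if all loads are at most $(1-3\lambda/4)n$, and {\it settled} if they are at most $\gamma n$. Adding an object or a member to a settled class gives a safe class.

To {\it settle} a safe class, repeat the following step while it is not settled. Take an open row of largest load. Add a uniformly random unused vertex of its core which keeps the set a class, and close the row. The added vertex is a {\it partner}. It increases the sum of the other loads by at most $2\eps n$.

Suppose that all loads are initially at most $h$. Then for every $j$, the average of any $j$ loads stays at most $h+2\eps n\sum_{i=j}^m1/i$. Indeed, after the largest load is removed, any $j$ of the others satisfy the earlier bound for $j+1$. The partner then raises their average by at most $2\eps n/j$. So no load rises above $h+\eps Ln$.

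If the other vertices of a class send $b$ edges to the cores of other rows, then the number $p$ of its partners satisfies $p\gamma n\le b+2\eps np$. Thus $p\le2b/(\gamma n)$. Our classes will have $O(\nu)q$ vertices besides the partners, hence $O(\nu q/\gamma)$ in all.

Every vertex will be placed in $O(1)$ classes, counting tentative ones. Since at most $2\eps n^2$ edges leave a core, it supplies $O(\eps/\gamma)n$ partners in all. At most $\nu n$ of its vertices will be used in other ways. It follows that there are always at least $\lambda n/2$ choices for a partner, and that a vertex becomes a partner with total probability $O(\eps/(\gamma\lambda))$. So w.h.p.
\begin{equation}\label{partners}
\mbox{every column and every neighborhood contains at most $\lambda n$ partners.}
\end{equation}

\subsection{Coloring the items}

\begin{lemma}\label{items}
The items can be distributed among $n$ disjoint settled classes, whose numbers of items differ by at most one, so that~(\ref{partners}) holds. The only possible exception is that there are exactly $2n$ items, and they form two odd sets that are completely joined in $\Gamma$.
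\end{lemma}

\pf Write the number of items as $kn+s$ with $0\le s<n$. We have $k\le\nu q$, and we may assume $k\ge1$.

\head{Large $k$} Suppose $k\ge\nu^{-1/10}$. Divide the items at random into $k$ blocks of size $n$ and one of size $s$. Fill the last block with isolated dummies, and delete the edges inside the blocks. Put $r=k+1$. For each row $K$ let $g_K(v)$ be the number of edges from $v$ to the core divided by $\gamma n$, or $0$ if $v$ is heavy for $K$ or lies in $K$. By Chernoff's inequality we may assume that every item has at most $(1+x^2/2)n/r$ neighbors in each block, and that $g_K$ has weight at most $n/r$ on each block.

If $n>q^{20}$, halve all blocks at random, and repeat until their size is at most $q^{20}$. As in the previous section, the relative errors are negligible, and we treat each piece with its own colors.

Apply Lemma~\ref{random} with $\eps/8$ as $\beta$, with no mates, and with the $g_K$ among the tests. Then apply both parts of Lemma~\ref{repair}. Every color now appears once in each block, and has $g_K$-weight at most $3L$. It has at most one item heavy for $K$. So all loads are at most $(1-\lambda+3L\gamma)n$. The classes are safe, and we settle them.

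\head{Small $k$} Suppose $k<\nu^{-1/10}$. If $s\ge\sqrt\nu\,n$, add to $\Gamma$ a disjoint clique of $n-s$ dummies. This increases $k$ by one and makes $s=0$. In this case, and also if $s=0$ from the start, put $\sigma=\sqrt\nu/2$ and $\zeta=\nu$. If $0<s<\sqrt\nu\,n$, put $\sigma=\eps/3$ and $\zeta=\sqrt\nu$. Let $\kappa=\sigma/10$ and $\rho=11\zeta$. All items are $\sigma$-sparse, and $k^2\rho\le\kappa$.

We build classes by adding one item at a time and settling after each addition. An item is {\it blocked} if it cannot be added. An item of the class blocks itself and its $\Gamma$-neighbors. A partner blocks at most $13\eps n$ items: those adjacent to it, those meeting its column, and the pairs of its row.

Call a set $U$ of items {\it typical at scale $t$} if $|X\cap U|\le(|X|/n+10\zeta)t$ for all the following sets $X$: the set blocked by one item or one possible partner, the common neighborhood of two items, and the set of $\sigma$-friends of an item. Such a $U$ has no clique of size $(1-2\kappa)t$, since a vertex of this clique would be $\sigma$-dense.

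Consider a class with $j\le k$ items whose values $b(v)$ sum to $b$. By~(\ref{deg}) and the bound on the partners, it blocks at most
\begin{equation}\label{blocked}
\bigl(j(1+\rho)-b/(4n)\bigr)t
\end{equation}
items of $U$. The same bound holds for the items blocked by either of two classes, if together they have $j$ items. This leads to the key observation.

\medskip
\noindent$(*)$ {\it If the class, or the two classes together, have $j-1$ items, and $T\subset U$ has at least $(j-\kappa)t$ elements, then two more items of $T$ can be added (to both classes).}
\medskip

Indeed, at least $(1-2\kappa)t$ items of $T$ are not blocked, so two of them are nonadjacent. Add the first one. If no new partner appears, we can add the second. Otherwise $b\ge\gamma n$, and~(\ref{blocked}) is less than $|T|$.

The set of all items is typical at scale $n$. Using $(*)$ with $j=k$, build $s$ disjoint classes with $k+1$ items. It remains to divide the other $k(n-s)$ items into classes of $k$. For $k=1$ there is nothing to prove.

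\head{The case $k=2$} Any three independent items form a safe class. So we need a perfect matching in the complement of $\Gamma$ on the remaining $2t$ items, where $t=n-s$. This graph has minimum degree at least $(1-\rho)t$.

If it has no perfect matching, Tutte's theorem gives a set $S$ whose removal leaves at least $|S|+2$ odd components. One vertex from each component gives a clique of $\Gamma$, so $|S|<(1-2\kappa)t$. Each component then has at least $\kappa t$ vertices, so $|S|\le2/\kappa$. Now each component has at least $(1-2\rho)t$ vertices. Hence there are exactly two components, $S$ is empty, and both components are odd and nearly complete.

This cannot happen if dummies were added. If $s=0$, it is the stated exception. If $s>0$, dissolve one class of three items, and match each of them with a nonneighbor in one of the two components. Exactly one component is now odd, and we remove from it a triple independent in $\Gamma$. Both components then have perfect matchings.

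\head{The case $k\ge3$} Let $t_0=\lceil n^{0.1}\rceil$. Choose $k^2t_0$ disjoint random sets of $kt_0$ unused items, and call them {\it jokers}. W.h.p.\ each of them is typical at scale $t_0$.

Order each joker. For every two consecutive items $u,v$ of a joker, reserve a {\it connector}: a set of $k-1$ new items which, with suitable partners, forms a settled class with $u$ and also with $v$. To find it, start from the two classes $\{u\}$ and $\{v\}$, add $k-3$ items to both by~(\ref{blocked}), and add two more by $(*)$. Whichever item we later take from a joker, its connectors can cover exactly its other items. Jokers and connectors use fewer than $n^{0.3}$ items. The set $U$ of the remaining items has size $kt$ for an integer $t$, and satisfies the typicality bounds with $5\zeta$ in place of $10\zeta$.

We claim that, whenever $U$ is typical at scale $t=|U|/k$, there is a random settled class with $k$ items that contains each item of $U$ with probability exactly $1/t$. Its partners are chosen by the rule above. By the separating hyperplane theorem, it suffices to find, for each weighting $y$ of $U$, a procedure with expected weight at least $y(U)/t$.

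Order $U$ by decreasing weight. The greedy procedure always adds the first unblocked item. By~(\ref{blocked}), its $j$th item is among the first $(j-1)(1+\rho)t+1$. For $1\le j<k$, procedure $j$ does the same, except that it takes its $j$th and $(j+1)$th items from the first $\lceil(j-\kappa)t\rceil$ by $(*)$. Use each procedure $j$ with probability $\kappa/k$, and the greedy one otherwise.

Fix $i\le kt$ and let $j=\lceil i/((1+\rho)t)\rceil$. We count the chosen items among the first $i$. Every procedure other than procedure $j$ has at least $j$ of them.
\begin{itemize}
\item If $i<(j-\kappa)t$, then procedure $j$ has at least $j-1$. The expectation is at least $j-\kappa\ge i/t$.
\item If $i\ge(j-\kappa)t$ and $j<k$, then procedure $j$ has at least $j+1$. The expectation is at least $j+\kappa/k\ge j(1+\rho)\ge i/t$.
\item If $i\ge(j-\kappa)t$ and $j=k$, then the count is $k\ge i/t$.
\end{itemize}
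Equality holds for $i=kt$, so summation by parts proves the claim.

Remove such random classes from $U$ until $t=t_0$. For every $X$, the ratio $|X\cap U|/t$ is a martingale with increments at most $k/(t-1)$. By Azuma's inequality, w.h.p.\ $U$ stays typical.

Finally, group each of the $kt_0$ remaining items with $k-1$ jokers, and divide the other $kt_0$ jokers into groups of $k$. By~(\ref{blocked}), a class with fewer than $k$ items does not block a whole joker. So each group yields a settled class that takes one item from each of its jokers. The connectors cover the rest. \qedf

\head{The exception} Suppose that the exception in Lemma~\ref{items} occurs, with sets $X$ and $Y$. By~(\ref{deg}), both have size $(1\pm\nu)n$, and every item has $O(\nu)n$ neighbors in its own set and $b(v)=O(\nu)n$. So all items are single vertices, none is heavy, and any three independent items form a settled class. Since there are $2n$ items, $q-m\le2$.

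If $q-m\le1$, set aside an item $z\in X$. The others form $n-1$ independent sets of size two inside $X$ or $Y$, and one singleton. We deal with $z$ below.

Let $q-m=2$. If there is a filler, make it an item. If there is none, then every column has exactly $2D$ objects, and by~(\ref{count}) there are no slots. If some row now contains two nonadjacent vertices in different columns, make them a new pair and a new item, which creates one slot. In both situations there are $2n+1$ items, and Lemma~\ref{items} applies.

Otherwise each row induces a complete $q$-partite graph with $D$ vertices in each column. Moreover, $X$ and $Y$ are completely joined in $H$ between different columns. So each of them has at most $D$, and hence exactly $D$, vertices in every column. Thus $n=|X|$ is odd, and the degree bound allows no further edges. This is the graph of missing edges of $C(q,n)$.

\subsection{Completing the coloring}

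Give the $n$ classes distinct colors, and release the partners that were only tentative. Let color $c$ have $q-m+a_c$ items. Then $a_c\ge0$, and by~(\ref{count}) the sum of the $a_c$ is the number of slots not given to fillers.

List these slots row by row. Deal them cyclically to the colors, starting with the colors for which $a_c$ is larger. Color $c$ receives $a_c$ slots, all in different rows. We close these rows for $c$. If such a row has a member of color $c$, we uncolor that member.

If an item $z$ was set aside, one slot is left over. At least $n/3$ colors have two items in $X$, can be extended by $z$, and are open in the row of this slot. Give $z$ one of them, and close that row for it.

Next we color the bad columns one by one. In such a column we match the uncolored members and the fillers to the absent colors, of which there are at least $(1-2\lambda)n$. A member or filler may take a color if it can be added to that class and its rows are open for that color. The rows of a filler are the row of its slot and, for a pair, its own row.

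By~(\ref{partners}) and the choice of the items, each member or filler excludes at most $n/100+O(\lambda)n$ colors. Each color is excluded for $O(\lambda)n$ of them, for three reasons. Its class has at most $\lambda q$ vertices. It has at most $\lambda q$ closed rows, each with $D$ members and slots in this column. Finally, only $O(\lambda)n$ of the fillers in the column are pairs. By Hall's theorem there is a perfect matching. We close the corresponding rows and settle all classes before turning to the next bad column.

Only members in columns that are not bad remain uncolored. Let a row need the colors for which it is open, and let a column need the colors absent from it. Forbid at a vertex the colors of its colored neighbors. Let $E$ consist of the edges of $H$ between uncolored members of different rows. We check the hypotheses of Lemma~\ref{latin} with $\eta=\sqrt\lambda$.

A row is closed for exactly one color per slot and one color per colored member. So it needs as many colors as it has uncolored members, and the same is clear for columns. Suppose color $c$ has $i$ members and has received $j$ slots, including those of its fillers and of $z$. Then it has $q-m+j$ objects and occupies $i+q-m+j$ columns. So it is needed by $m-i-j$ rows and by $m-i-j$ columns. This is (L1).

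A remaining line has $O(\lambda)n$ slots and colored vertices, by~(\ref{count}) and~(\ref{partners}). A color has at most $\lambda q$ vertices and closed rows. This gives (L2).

A member has at most $\lambda n$ neighbors outside its row and $O(\lambda)n$ colored neighbors inside it. A color needed by a row is forbidden at no more than $(\gamma+O(\eps))n$ of its vertices, because its class is settled. In a column it is forbidden at no more than $\lambda qD$ vertices. This gives (L3) and the degree bound for $E$.

Lemma~\ref{latin} now completes the valid coloring, and Theorem~\ref{core} is proved. \qedf

\noindent{\bf Proof of Theorem~\ref{main}:} Let Theorem~\ref{core} hold for $q\ge q_0$, and let $n_0$ be the maximum of $q_0$ and the numbers $n(q)$ for $q<q_0$. By Theorem~\ref{KM} we may assume $q\ge q_0$.

Put $D=\lfloor n/q\rfloor$. Every vertex of $H$ has at most $D$ neighbors in each column, and we may assume $D\ge1$. As long as the columns have more than $(q-1)D$ vertices, we can find an independent transversal greedily. Remove $n-qD$ of them and apply Theorem~\ref{core}.

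We are done unless $n>qD$ and the remaining graph is exceptional. In that case all its degrees are saturated, so it has no edges to the last transversal removed. Exchange one vertex of this transversal with a remaining vertex of the same column. The transversal stays independent. The remaining graph now has an isolated vertex, so it is not exceptional. \qedf

\noindent{\bf Proof of Corollary~\ref{cor}:} For (i) take $K=n_0$. The hypothesis forces $n\ge n_0$ and excludes $C(q,n)$.

For (ii), if $n\ge q$ and the missing edges form matchings, then $\widetilde\delta(G)\ge\frac{q-1}{q}$. The only possible exception is $C(q,q)$ with $q$ odd, so $f(q)\le2\lceil q/2\rceil$. Equality follows from this graph, and from the graph with $n=q-1$ whose missing edges form $q-1$ disjoint copies of $K_q$. \qedf

\begin{thebibliography}{99}

\bibitem{A} N. Alon (1992), The strong chromatic number of a graph, Random Struct. Alg., {\bf 3}, 1--7.

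\bibitem{AS} N. Alon, J. Spencer (2016), The Probabilistic Method, 4th edition, Wiley.

\bibitem{ACM} L. J. Andr\'en, C. J. Casselgren, K. Markstr\"om (2016), Restricted completion of sparse partial Latin squares, arXiv:1608.07383.

\bibitem{B} P. Bartlett (2013), Completions of $\epsilon$-dense partial Latin squares, J. Combin. Des., {\bf 21}, 447--463.

\bibitem{C} P. A. Catlin (1980), On the Hajnal--Szemer\'edi theorem on disjoint cliques, Utilitas Math., {\bf 17}, 163--177.

\bibitem{CT} D. Chakraborti, T. Tran (2024), Approximate packing of independent transversals in locally sparse graphs, arXiv:2402.02815.

\bibitem{CM} B. Csaba, M. Mydlarz (2012), Approximate multipartite version of the Hajnal--Szemer\'edi theorem, J. Combin. Theory Ser. B, {\bf 102}, 395--410.

\bibitem{DS} P. Dietz, D. Sleator (1987), Two algorithms for maintaining order in a list, Proc. 19th ACM STOC, 365--372.

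\bibitem{F} E. Fischer (1999), Variants of the Hajnal--Szemer\'edi theorem, J. Graph Theory, {\bf 31}, 275--282.

\bibitem{HS} A. Hajnal, E. Szemer\'edi (1970), Proof of a conjecture of P. Erd\H{o}s, in Combinatorial Theory and Its Applications II, North-Holland, 601--623.

\bibitem{Ke} P. Keevash (2018), Counting designs, J. Eur. Math. Soc., {\bf 20}, 903--927.

\bibitem{KM1} P. Keevash, R. Mycroft (2015), A geometric theory for hypergraph matching, Mem. Amer. Math. Soc., {\bf 233}.

\bibitem{KM2} P. Keevash, R. Mycroft (2015), A multipartite Hajnal--Szemer\'edi theorem, J. Combin. Theory Ser. B, {\bf 114}, 187--236.

\bibitem{KO} D. K\"uhn, D. Osthus (2009), Embedding large subgraphs into dense graphs, in Surveys in Combinatorics 2009, Cambridge University Press, 137--167.

\bibitem{LM} A. Lo, K. Markstr\"om (2013), A multipartite version of the Hajnal--Szemer\'edi theorem for graphs and hypergraphs, Combin. Probab. Comput., {\bf 22}, 97--111.

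\bibitem{LS} P.-S. Loh, B. Sudakov (2007), Independent transversals in locally sparse graphs, J. Combin. Theory Ser. B, {\bf 97}, 904--918.

\bibitem{MM} Cs. Magyar, R. Martin (2002), Tripartite version of the Corr\'adi--Hajnal theorem, Discrete Math., {\bf 254}, 289--308.

\bibitem{MSz} R. Martin, E. Szemer\'edi (2008), Quadripartite version of the Hajnal--Szemer\'edi theorem, Discrete Math., {\bf 308}, 4337--4360.

\bibitem{MR} M. Molloy, B. Reed (2002), Graph Colouring and the Probabilistic Method, Springer.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, E. Szemer\'edi (2006), A Dirac-type theorem for 3-uniform hypergraphs, Combin. Probab. Comput., {\bf 15}, 229--251.

\bibitem{Y} R. Yuster (2021), On factors of independent transversals in $k$-partite graphs, arXiv:2103.09139.

\bibitem{Z1} X. Zhang (2026), An asymptotic bound for Yuster's independent transversal factor conjecture, arXiv:2611.26259.

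\bibitem{Z2} X. Zhang (2026), An Ore-type degree condition for packing independent transversals, arXiv:2612.00775.

\end{thebibliography}
\end{document}
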